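# The Metal-Insulator Transition in the SU(N) Hubbard Model at Zero Temperature: Proof of Second Order for Large Finite N

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the half-filled paramagnetic Hubbard model with $N$ flavors in infinite dimensions, treating the impurity problem without approximation. For every sufficiently large even $N$, a gapped insulator coexists with a solution of strictly lower energy from $U\sim\sqrt N\,t$ up to a critical value $U_c\sim Nt$. We prove that the transition at $U_c$ is of second order. The energy difference is $(U_c-U)^2/7U_c$, with a relative error that stays small all the way to the critical point.

## Introduction

Whether a metal turns into a Mott insulator continuously is a basic question about correlated electrons. It becomes sharp in infinite dimensions, where the Hubbard model reduces to an Anderson impurity in a self-consistent bath [1].

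Rozenberg, Moeller and Kotliar [2] addressed it by diagonalizing systems of up to ten sites. They found coexisting solutions, with the metal lower in energy, and concluded that the transition is of second order. Their method could not reach the critical region, where they argued for an energy difference $\propto(U_c-U)^3$. The projective method [3] and the Landau functional [4] later led to a quadratic law. The scenario was contested [5], but numerical work supports it [6], also for SU($N$) models [7]. For $N\to\infty$, Florens, Georges, Kotliar and Parcollet [8] found $U_{c1}\propto\sqrt N$, and obtained $U_{c2}/N$ and the shape of the resonance from a saddle point. The slave-rotor approximation [9] reproduces their value. The mathematical work known to us concerns the existence of solutions with an approximate solver [10] and a variational reformulation [11].

None of this proves the order of the transition at any finite $N$. The projective method assumes a vanishing low-energy scale. A limit $N\to\infty$ cannot exclude a jump that merely becomes small with $N$. Continuity is also not automatic, since less symmetric multiorbital interactions are found to give first-order transitions [12].

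In this paper we prove coexistence, the ordering of the energies and the second-order character for all even $N$ above a fixed $N_0$. The separation of Hubbard bands from resonance comes from [3], the functional from [4], and the rotor from [9]. Feshbach reduction and pull-through identities are standard tools [13]. The new step is to derive the separation from self-consistency, with errors small compared with the square of the resonance weight, however small that weight is. The proof does not reach $N=2$.

## Methodology

Consider
$$H=-\sum_{ij}\sum_{\alpha=1}^N t_{ij}c^\dagger_{i\alpha}c_{j\alpha}+\frac U2\sum_i q_i^2,\qquad q_i=\sum_\alpha n_{i\alpha}-\frac N2, \tag{1}$$
on the Bethe lattice with semicircular density of states of width $4t$. The case $N=2$ is the model of [2]. As there, we study paramagnetic, particle-hole symmetric solutions. In the proofs we set $U=2$ and vary $t$. The constants in $O(\cdot)$, $\lesssim$ and $\asymp$ are absolute. For vectors and operators these symbols refer to the norm.

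A bath is a finite measure $\mu$ on $(0,\infty)$. Its mass is $|\mu|$, its Laplace transform is $\hat\mu(\tau)$, and its hybridization function is $-id_\mu(\omega)$, where $d_\mu=\int\omega(\omega^2+\epsilon^2)^{-1}d\mu$. With particle and hole modes $a,b$ in $L^2(\mu)$, the impurity Hamiltonian is $q^2+H_b+V$, where
$$H_b=\sum_\alpha\int\epsilon\,(a^\dagger_\alpha a_\alpha+b^\dagger_\alpha b_\alpha)\,d\mu,\qquad V=A+A^\dagger,\qquad A=\frac1{\sqrt2}\sum_\alpha\int c^\dagger_\alpha(a_\alpha+b_\alpha^\dagger)\,d\mu. \tag{2}$$
Let $\mathcal E[\mu]$ be the bottom of its spectrum, and let $K\ge0$ be the Hamiltonian minus $\mathcal E$. Two separate baths $\mu,\nu$ are equivalent to the single bath $\mu+\nu$.

For a ground state $\Phi$, let $\rho$ be the sum of the $K$-spectral measures of $c_\alpha^\dagger\Phi$ and $c_\alpha\Phi$, averaged over $\alpha$. Then $G(i\omega)=-id_\rho(\omega)$, and self-consistency reads $\mu=t^2\rho$.

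Commuting operators through $K$ gives the pull-through identity
$$(K+\epsilon)\,a_\alpha(\epsilon)X=a_\alpha(\epsilon)KX-c_\alpha X/\sqrt2, \tag{3}$$
and likewise for $b$ with $c\to-c^\dagger$. We write $|X|_\epsilon^2=\sum_\alpha(\|a_\alpha(\epsilon)X\|^2+\|b_\alpha(\epsilon)X\|^2)$. From $[q^2,c^\dagger]=c^\dagger(2q+1)$ we also obtain
$$\int(\epsilon-1)^2d\rho\le8\langle q^2\rangle+2|\mu|. \tag{4}$$

A gapless bath need not have a ground state in Fock space. In that case $\Phi$ stands for a sequence of unit vectors whose $K$-spectral support shrinks to zero, and $\rho$ for a weak limit. All estimates then hold up to terms that vanish along the sequence. For such baths, (3) is used only inside integrals to which the modes near $\epsilon=0$ contribute uniformly little.

**The energy.** Define
$$(\mu,\nu)=\iint\frac{d\mu\,d\nu}{2(\epsilon+\epsilon')}=\frac12\int_0^\infty\hat\mu\hat\nu\,d\tau=\frac1\pi\int_0^\infty d_\mu d_\nu\,d\omega,$$
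$$F[\mu]=\mathcal E[\mu]+\frac N{2t^2}(\mu,\mu),\qquad E(t)=\inf_\mu F[\mu]\le0. \tag{5}$$
By (3), $\langle V\rangle=-2N(\mu,\rho)$, and at a solution $\langle H_b\rangle=N(\mu,\mu)/2t^2$. At a solution $F$ is therefore the lattice energy per site [2,4]:
$$F=\langle q^2\rangle+T,\qquad T=-N(\mu,\mu)/t^2. \tag{6}$$

*The infimum is attained, and every minimizer is a solution.* To see this, first impose $|\mu|\le m_0$ with $m_0\ge t^2$. Modes below $\epsilon_0$ change $\mathcal E$ by at most $N\mu((0,\epsilon_0])^{1/2}$, and $\mu((0,\epsilon_0])^2\le4\epsilon_0(\mu,\mu)$. Modes above $\Lambda$ change it by at most $Nm_0/2\Lambda$, by completing the square. In between, rounding the energies to a fine grid changes $H_b$ by a small relative amount and leaves finitely many couplings. Thus $\mathcal E$ is continuous along a vaguely convergent minimizing sequence. Since $(\mu,\mu)$ is lower semicontinuous, a minimizer exists.

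Now replace $\mu$ by $(1-s)\mu+s\nu$, where $|\nu|\le m_0$ and $\nu$ is supported away from zero. As trial state, use $\Phi$ with its first-order correction in the coupling to $\nu$. Minimality to order $s$ gives $(\mu-t^2\rho,\nu-\mu)\ge0$. A point mass $\nu$ approaching zero shows that $\rho(\{0\})=0$. Letting $\nu\uparrow t^2\rho$ then gives $(\mu-t^2\rho,\mu-t^2\rho)\le0$, so $\mu=t^2\rho$. In particular, the value of $m_0$ is irrelevant. We call the minimizers *ground-state solutions*.

**Collective operators.** Take a bath of mass $m$ and put $v=N\sqrt m$. The operator $A$ is a sum of $N$ even operators on different flavors. Hence $\|A\|,\|V\|\le v$, and a commutator of two such sums gains a factor $1/N$. For example, $[A,A^\dagger]=O(v^2/N)$.

If $A_g$ denotes $A$ with factors of modulus $g(\epsilon)\lesssim1$ inserted, then
$$\|A_gX\|+\|A_g^\dagger X\|\lesssim\sqrt N\int g\,|X|_\epsilon\,d\mu+vN^{-1/2}\|X\|. \tag{7}$$
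For the annihilation terms this is the Cauchy–Schwarz inequality. The creation terms differ from their adjoints, in squared norm, by a commutator.

For energies $\epsilon\le\Lambda$ we can make $A$ nearly classical. Measure $\mathrm{Re}\,A$ and then $\mathrm{Im}\,A$, using Gaussian Kraus operators of resolution $\ell=vN^{-1/3}$. Averaged over its outcome, each measurement is a conjugation by $e^{is\,\mathrm{Re}A}$ or $e^{is\,\mathrm{Im}A}$, with $s$ a centered Gaussian of variance $1/4\ell^2$. The double commutators with $H_b$ are $O(\Lambda v^2/N)$. On average over the conditional states, it follows that:

- $\langle H_b\rangle$ changes by $O(\Lambda N^{-1/3})$;
- $A$ is displaced by $O(vN^{-2/3})$ in norm;
- the variances of $\mathrm{Re}\,A$ and $\mathrm{Im}\,A$ are $O(\ell^2)$.

Finally, put $r=8Nt/3\pi$ and $d_0(y)=(\sqrt{y^2+4}-y)/2$. For every state and every $z>0$,
$$\langle H_b\rangle-2\sqrt z\,|\langle A\rangle|+\frac{N(\mu,\mu)}{2t^2}\ \ge\ -\frac{rz}2+\frac N{2\pi t^2}\int_0^\infty\Big[d_\mu-t\,d_0\Big(\frac\omega{zt}\Big)\Big]^2d\omega. \tag{8}$$
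Indeed, the first two terms are at least the free-fermion energy $-\frac N\pi\int_0^\infty\ln(1+zd_\mu/\omega)\,d\omega$. This remains true if $A$ is restricted to part of the bath. The function $d^2/2t^2-\ln(1+zd/\omega)$ has second derivative at least $t^{-2}$ and is minimal at $d=td_0(\omega/zt)$. Its minimum integrates to $-4zt/3$.

## Results

We first state the findings, with $U$ restored.

**Theorem.** *There are absolute constants $N_0,C_0,x_0>0$ such that every even $N\ge N_0$ has a critical interaction $U_c$ with the following properties.*

*(i) For $U\ge C_0\sqrt N\,t$ there is an insulating solution, of energy $E_I$, with no spectral weight in $|\omega|\le U/4$.*

*(ii) For $U\ge U_c$ it is the only ground-state solution. For $C_0\sqrt N\,t\le U<U_c$ we have $E<E_I$, and every ground-state solution has spectral weight within $O(t)$ of the Fermi level. As $N\to\infty$, $U_c/Nt\to16/3\pi$.*

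*(iii) Let $x=1-U/U_c\in(0,x_0]$ and $\delta=N^{-1/4}+x^{1/4}$. Every ground-state solution satisfies*
$$E_I-E=\tfrac17U_c\,x^2\,[1+O(\delta)],\qquad\langle q^2\rangle-\langle q^2\rangle_I=\tfrac47\,x\,[1+O(\delta)]. \tag{9}$$

*(iv) Let $Z=8x/7$, and let $G_0$ be the local Green function at $U=0$. As $\delta\to0$, $t[G(iZ\omega)-G_0(i\omega)]\to0$ locally uniformly in $\omega/t>0$.*

No relation between $x$ and $N$ is required. At fixed $N$, the charge fluctuation $\langle q^2\rangle$, which generalizes the double occupancy, is thus continuous at $U_c$ and has a kink there. The gap of the insulator is still open at that point. The constants in (9) agree with the expansion of the slave-rotor energy [9].

**1. The insulator.** Let $\eta=\sqrt N\,t$ be below a small absolute constant. Let $\mathcal C_t$ be the convex set of measures on $(\frac12,\infty)$ with
$$|\mu|\le t^2,\qquad\int(\epsilon-\tfrac12)^{-4}d\mu\le300\,t^2 .$$

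Take $\mu\in\mathcal C_t$. By (7), $V$ has bound $O(\eta)$ relative to $q^2+H_b+1$. The unperturbed ground space $P_0$ has $q=0$ and no bath excitations, and it is an irreducible SU($N$) multiplet. Regular perturbation theory and Schur's lemma give a degenerate ground multiplet $\Pi=P_0+O(\eta)$, with $-\eta^2\le\mathcal E\le0$. We identify the two multiplets through the isometry proportional to $\Pi P_0$. By Schur's lemma, $\rho=\rho[\mu]$ does not depend on the ground state chosen.

We claim that
$$K\ge\tfrac12(1-\Pi),\qquad[(K-\tfrac12)^{-2}-4]\,c_\alpha^\dagger\Pi=O(\eta), \tag{10}$$
and likewise for $c_\alpha$. Outside the sectors of total charge $\pm1$, the unperturbed excitation energies are at least 1, so the first bound is immediate there.

Let $X$ have charge 1, let $0\le e<\frac12$, and put $Y=(K-e)X$. Then
$$|X|_\epsilon\le\frac{|Y|_\epsilon+\sqrt N\|X\|}{\epsilon-e},\qquad\Big\|X-\frac Y{1-e}\Big\|\lesssim\eta\|X\|+\Big[\int(|X|_\epsilon^2+|Y|^2_\epsilon)\,d\mu\Big]^{1/2}.$$
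The first inequality follows from (3). For the second, project on the bath vacuum, where $q=1$ and $V$ contributes $O(\eta)$. The remaining component is bounded by the number of bath excitations.

If $e$ belonged to the spectrum, approximate eigenvectors would give $1\lesssim\eta$, which is false. Now apply the two inequalities twice, starting from $Y=c^\dagger_\alpha\Phi$, for which $|Y|_\epsilon\le2\sqrt N$. The fourth-moment condition gives $[(K-e)^{-2}-(1-e)^{-2}]c^\dagger_\alpha\Phi=O(\eta)$. Letting $e\uparrow\frac12$ proves (10). In particular $\int(\epsilon-\frac12)^{-4}d\rho\le17$, so $\mu\mapsto t^2\rho[\mu]$ preserves $\mathcal C_t$.

Next let $\mathcal G(\tau)=\Pi c_\alpha e^{-\tau K}c^\dagger_{\alpha'}\Pi$, or the same with $c\leftrightarrow c^\dagger$, regarded as a matrix on $P_0$. For $\mu,\mu+\nu\in\mathcal C_t$ we claim
$$\|\mathcal G_{\mu+\nu}(\tau)-\mathcal G_\mu(\tau)\|\lesssim N\int_0^\infty e^{-|\tau-u|/3}|\hat\nu(u)|\,du. \tag{11}$$

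Write $\mathcal G$ as the limit $\beta\to\infty$ of $P_0e^{-\beta K}c_\alpha e^{-\tau K}c^\dagger_{\alpha'}e^{-\beta K}P_0$, divided by the scalar $P_0e^{-(2\beta+\tau)K}P_0\ge\frac12$. By the Dyson series and Wick's theorem, the bath enters only through the contraction $\hat\mu/2$. Differentiating in the direction $\nu$ therefore inserts a flavor-summed pair $c,c^\dagger$ at times $\tau_1$ and $\tau_1+u$, with weight $\pm\hat\nu(u)/2$, and subtracts the disconnected term.

Among four time-ordered operators, the first and third intervals carry odd charge and decay at rate $\frac12$. There are two cases.

- If $[\tau_1,\tau_1+u]$ meets $[0,\tau]$, both terms are $\lesssim Ne^{-(|\tau_1|+|\tau_1+u-\tau|)/2}$.
- If the intervals are a distance $l$ apart, replace by $\Pi$ the propagator that separates them and the outer ones of length at least $\beta$. The inserted pair is a singlet, so the two terms then cancel by Schur's lemma. The error is $\lesssim Ne^{-(\tau+u+l)/2}$.

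Integration over $\tau_1$ gives (11). The same insertion in the denominator shows that the derivative of $\mathcal E$ is $-N(\rho[\mu],\nu)$.

The set $\mathcal C_t$ is complete in the norm $\|\nu\|_*=\int_0^\infty e^{\tau/4}|\hat\nu|\,d\tau$, by vague compactness. By (11), the self-consistency map has Lipschitz constant $O(\eta^2)$ in this norm. It has a unique fixed point $\mu_I$, which proves (i). Moreover $E_I\ge-\eta^2$, and for $\mu_I+\nu\in\mathcal C_t$,
$$F[\mu_I+\nu]-E_I=\frac N{2t^2}(\nu,\nu)+O(N^2\|\nu\|_*^2). \tag{12}$$
By (11), $\hat\mu_I$ is Lipschitz in $t$, both in this norm and uniformly in $\tau$. Applying (12) in the larger of two nearby classes gives $tE_I'=T_I$.

**2. Coarse bounds.** For $r\le2$, every ground-state solution obeys
$$\langle q^2\rangle\lesssim(r-1)_++N^{-1/6}. \tag{13}$$

To prove this, discard the modes above 1, at a cost $O(1/N)$. Attach a rotor whose angular momentum $L$ copies $q$, so that $A$ becomes $e^{i\vartheta}A$. Perform the measurement described above, and put $z=|\langle e^{i\vartheta}\rangle|^2$ in each conditional state. With a bar for the average over outcomes, (8) gives
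$$0\ge E\ge\overline{\langle L^2\rangle-rz/2}-O(N^{-1/3}).$$
Let $p_l$ be the distribution of $L$. Then $\sqrt z\le\sum_{l\ne0}(p_l\,p_{l-\operatorname{sgn}l})^{1/2}$. Cauchy–Schwarz, with and without weights $l^2$, gives
$$z\le\langle L^2\rangle\,[2p_0+\tfrac14(1-p_0)],\qquad z\le2(1-p_0).$$
Hence $\langle L^2\rangle\ge z/2+7z^2/32$. This bounds first $\bar z$ and then $\overline{\langle L^2\rangle}=\langle q^2\rangle$, proving (13).

Conversely, for fixed $r>1$,
$$\limsup_{N\to\infty}E\le-(r-1)^2/4r. \tag{14}$$
Put $y=(r-1)/2r$ and $z=2y(1-y)$. Choose a finite bath, fixed in units of $t$, for which the ground state of $H_b+\sqrt zV$ brings the left side of (8) arbitrarily close to $-rz/2$. Fill the zero mode for half of the flavors.

In this product state $q$ is a centered sum of independent, nondegenerate Bernoulli variables. By the local limit theorem, the values $0,\pm1$ have asymptotically equal probabilities of order $N^{-1/2}$. Superpose the three normalized projections with amplitudes $\sqrt{1-y}$ and $\sqrt{y/2}$. The variances of $A$ and $H_b$ are of order $1/N$, so projection changes their matrix elements by $o(1)$. The resulting bound on $F$ approaches $y-rz/2$, which is (14).

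**3. Separation of scales.** Fix a small $\theta>0$, and let $r\le1+\theta$ with $N$ large. Split a ground-state solution as $\mu=\mu_H+\mu_L$, with $\mu_H\in\mathcal C_t$ and $m=|\mu_L|$ *as small as possible*. The minimum is attained by removing weight from the bottom of the spectrum.

Since $4^4<300$, the measure $\mu_L$ is supported in $(0,\frac34]$. By (4) and (13), $v=N\sqrt m$ satisfies $v^2\lesssim(r-1)_++N^{-1/6}$. Thus
$$\sigma=N^{-1/2}+v$$
is as small as we wish, and $\eta\lesssim\sigma$. If $m=0$, then $\mu=\mu_I$ by uniqueness. Assume from now on that $m>0$.

Let $K_H$ and $\Pi$ refer to $\mu_H$, and let $H_L,A,V,a,b$ refer to $\mu_L$. Then $K=K_H+W$, where $W=H_L-e+V$ and $e=\mathcal E[\mu]-\mathcal E[\mu_H]\le0$. Let $R$ be the inverse of $K$ compressed to $1-\Pi$, so that $\|R\|\le3$. With $\varphi$ the normalized projection $\Pi\Phi$,
$$\Phi\propto\varphi-RV\varphi,\qquad(H_L-e)\varphi=M(e)\varphi,\qquad M(e)=\Pi VRV\Pi. \tag{15}$$
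Hence $e$ and $H_L\varphi$ are $O(v^2)$. Conversely, if $\langle H_L-e'-M(e')\rangle\le0$ in some state of $\Pi$, with $e'=O(v^2)$, then $e\le e'$.

Put $Y=(K_H+\epsilon)^{-1}c_\alpha\varphi$. Then $(K+\epsilon)^{-1}c_\alpha\varphi=Y-(K+\epsilon)^{-1}WY$, with $\Pi Y=0$ and $WY=O(v)$. Also $\Phi-\varphi=O(v)$. Applying $\Pi$ to (3) therefore gives
$$\int\epsilon\,|\varphi|_\epsilon\,d\mu_L\lesssim\sqrt N\,m\,v. \tag{16}$$

Self-consistency has two further consequences. The first is that the low-energy bath is strongly correlated with the impurity:
$$\|V\varphi\|\gtrsim v,\qquad Nt\gtrsim1. \tag{17}$$

To prove it, let $\xi=c_\alpha^\dagger\varphi$ and $D=\|V\varphi\|+\sigma v$. Suppose that $|g(1)|\le C_g$ and $|g(\epsilon)-g(1)|\le C_g|(\epsilon-\frac12)^{-2}-4|$ for $\epsilon>\frac12$. Then (10), (15) and $\|[V,c^\dagger_\alpha]\|=v/N$ give $\|Wg(K_H)\xi\|\lesssim C_gD$. This applies to $X_j=(K_H-\frac12)^{-j}\xi$ for $j=1,2$. It also applies to $g=e^{-\tau(\epsilon-1/2)}$, with $C_g\lesssim(1+\tau)^{-2}$.

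Let $\chi_1,\chi_2$ be the spectral projections of $K$ on $[0,\frac12]$ and $(\frac12,\frac34]$. We obtain
$$\chi_1\xi=-\int_0^\infty\chi_1e^{\tau(K-1/2)}We^{-\tau(K_H-1/2)}\xi\,d\tau=O(D),$$
$$\chi_2\xi=\chi_2\big[(K-\tfrac12)^2X_2-(K-\tfrac12)WX_2-WX_1\big]=\chi_2(K-\tfrac12)^2X_2+O(D).$$
The same holds for holes, and $\Phi-\varphi=O(D)$. The spectral measure of a sum of two vectors is at most twice the sum of their measures. So, after removal of mass $O(D^2)$, the measure $\rho$ lies above $\frac12$ and satisfies $\int(\epsilon-\frac12)^{-4}d\rho\le256+2\cdot17<300$. Minimality of $m$ gives $m\lesssim t^2D^2$, that is, $v\lesssim NtD$. Since $D\le2v$, $Nt\lesssim1$ and $\sigma$ is small, (17) follows.

The second consequence is that the Hubbard bands differ from those of the insulator only at order $m$:
$$\|\mu_H-\mu_I\|_*\lesssim m. \tag{18}$$
Consider the charge parity of the impurity together with the bath $\mu_H$. The operator $V$ reverses it. The vector $\Phi-\varphi$ has an odd part $O(v)$ and an even part $O(v^2)$. Expanding $e^{isK}$ by Duhamel's formula to second order in $V$ therefore gives
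$$\int e^{is\epsilon}\,d(\rho-\rho[\mu_H])=O\big(v^2(1+s^2)\big).$$
Hence $|\int g\,d(\rho-\rho[\mu_H])|\lesssim v^2\|g\|_{H^3}$, in the Sobolev norm. Choose $g=\chi(\epsilon)e^{-\tau\epsilon}$, where $\chi$ is smooth, vanishes below $\frac38$ and equals one above $\frac12$. Its norm is $\lesssim\tau^{-1/2}e^{-\tau/3}$. Since $\mu_H=t^2\rho-\mu_L$, we get $\|\mu_H-t^2\rho[\mu_H]\|_*\lesssim t^2v^2+m\lesssim m$. The contraction property now gives (18).

**4. The energy to fourth order.** This step applies to any $\mu_H\in\mathcal C_t$ and any $\mu_L$ on $(0,2]$ with small $\sigma$. Define
$$J=\Pi VK_H^{-1}V\Pi,\qquad\kappa=\frac N2\iint\Big[\frac1{\epsilon'}-\frac1{\epsilon+\epsilon'}\Big]d\mu_L(\epsilon)\,d\rho[\mu_H](\epsilon')=O(v^2/N).$$
Acting on the vacuum of $\mu_H$, we have $K_H=q^2+O(\eta)$. As an operator on $P_0$, therefore, $J=2A^\dagger A+O(\sigma v^2)$.

Let $\varphi$ be any unit vector in $\Pi$, and let $H_L\varphi$ and $e$ be $O(v^2)$. We show that
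$$M(e)\varphi=J\varphi+O(\sigma v^2). \tag{19}$$
If in addition (16) holds and $(H_L-e)\varphi=J\varphi+O(\sigma v^2)$, we show that
$$\langle M(e)\rangle_\varphi=\langle J\rangle_\varphi-\kappa-\tfrac78\|J\varphi\|^2+O(\sigma v^4). \tag{20}$$

Put $R_0=(K_H+H_L-e)^{-1}(1-\Pi)$. By parity,
$$M(e)=\Pi VR_0V\Pi+\Pi(VR_0)^3V\Pi+O(v^6).$$
Let $\bar\varphi$ be the image of $\varphi$ in $P_0$. Since $\int\epsilon|\varphi|_\epsilon d\mu_L\lesssim(m\langle H_L\rangle)^{1/2}$, (7) gives $[H_L,A]\bar\varphi=O(\sigma v)$. Hence $(K_H+H_L-e-k^2)A^k\bar\varphi=O(\sigma v^k)$ for $k=1,2$, and likewise for $A^\dagger$. Using $(1-\Pi)P_0=O(\eta)$, we find
$$R_0V\varphi=V\bar\varphi+O(\sigma v),\qquad(R_0V)^2\varphi=\tfrac14(A^2+A^{\dagger2})\bar\varphi+O(\sigma v^2).$$
This proves (19). Because $[A,A^\dagger]=O(v^2/N)$, it also shows that the quartic term of $M$ has expectation $\frac18\|J\varphi\|^2+O(\sigma v^4)$.

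For the quadratic term, let $S$ be $K_H^{-1}V\Pi$ with $K_H$ replaced by $K_H+\epsilon$ in the terms that create an excitation $\epsilon$. Writing these resolvents as Laplace integrals shows that $S=O(v)$. Commuting $H_L$ through $S$ leaves a remainder only from the annihilation terms, and (16) bounds it:
$$(K_H+H_L-e)S\varphi=V\varphi+S(H_L-e)\varphi+O(v^3/N).$$
Next, $a_\alpha V=Va_\alpha+c_\alpha/\sqrt2$, and $(K_H+\epsilon)^{-1}-K_H^{-1}=O(\epsilon)$ on charged states. With (16) and Schur's lemma these give
$$S^\dagger V\varphi=(J-\kappa)\varphi+O(v^4/N).$$
Consequently
$$\langle V\varphi,R_0V\varphi\rangle=\langle V\varphi,S\varphi\rangle-\langle R_0V\varphi,SJ\varphi\rangle+O(\sigma v^4)=\langle J\rangle-\kappa-\|J\varphi\|^2+O(\sigma v^4).$$
Adding the quartic term proves (20).

**5. The energy difference.** Return to the ground-state solution and put $\Gamma=E_I-E$. By (15), (16) and (19), its vector $\varphi$ satisfies the hypotheses of (20). We have
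$$E=F[\mu_H]+e+\frac N{t^2}(\mu_L,\mu_H)+B,\qquad B=\frac N{2t^2}(\mu_L,\mu_L).$$
By (11), (17) and (18), replacing $\mu_H$ by $\mu_I$ changes $J$, $\kappa$ and the cross term by $O(N^3m^2)=O(v^4/N)$. By (12), $F[\mu_H]\ge E_I-O(v^4/N^2)$. From here on $J$ refers to $\mu_I$.

Since $\mu_I$ is self-consistent, $\kappa$ and the cross term add up to exactly $Nm\gamma$, where $\gamma=\int d\rho[\mu_I]/2\epsilon$. Thus
$$-\Gamma\ge f_1+f_2-O(\sigma v^4),\qquad f_1=\langle H_L-J\rangle_\varphi+B+Nm\gamma,\qquad f_2=\tfrac78\|J\varphi\|^2. \tag{21}$$
Because $\langle J\rangle=\|V\varphi\|^2+O(\sigma v^2)$, (17) gives $f_2\asymp v^4$.

Now multiply both the energies and the mass of $\mu_L$ by $s\in[\frac12,2]$, and attach the result to $\mu_I$. Each of $H_L$, $J$, $B$ and $m$ is multiplied by $s$. The hypotheses of (20) persist for trial energies $e'=se+O(\sigma v^2)$. The converse of (15) then gives
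$$-\Gamma\le sf_1+s^2f_2+O(\sigma v^4). \tag{22}$$
Comparing (21) with (22) at $s=1$ and $s=1\pm\sqrt\sigma$ yields
$$f_1=-2f_2\,[1+O(\sqrt\sigma)],\qquad\Gamma=f_2\,[1+O(\sqrt\sigma)]\asymp v^4. \tag{23}$$
This excludes a first-order transition: a ground-state solution with $m>0$ cannot be degenerate with the insulator.

It remains to evaluate $f_2$. Let $\psi$ be any unit vector in $\Pi$ with $(H_L-J-e)\psi=O(\sigma v^2)$. For the trial bath $\mu_I+\lambda\mu_L$, (19) gives
$$-\Gamma\le\langle H_L-\lambda J\rangle_\psi+\lambda^2B+O(\sigma v^2).$$
At $\lambda=1$ both sides are $O(\sigma v^2)$, by (23). Taking $\lambda=1\pm\sqrt\sigma$ gives
$$\langle J\rangle_\psi=2B+O(\sqrt\sigma\,v^2). \tag{24}$$

Let $A_<$ be the part of $A$ with $\epsilon\le\sigma v^2$, and put $\tilde J=2A_<^\dagger A_<$ on $P_0$. By (7) and (16), $A-A_<$ and its adjoint are $O(\sigma v)$ on $\varphi$. Hence $(J-\tilde J)\varphi=O(\sigma v^2)$. The commutators of $\tilde J$ with $H_L$ and with $J$ are $O(\sigma v^4)$.

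It follows that (24) holds, with $\tilde J$ in place of $J$, both for $\varphi$ and for $\psi\propto(v^2+\tilde J)\varphi$. Since $0\le\tilde J\le2v^2$, these two expectations differ by at least a constant times $\mathrm{Var}_\varphi(\tilde J)/v^2$. So $\mathrm{Var}_\varphi(\tilde J)\lesssim\sqrt\sigma\,v^4$, and
$$\Gamma=\tfrac72B^2\,[1+O(\sqrt\sigma)]. \tag{25}$$
Finally, (6) and (18) give
$$T_I-T=2B+O(Nm)=2B\,[1+O(\sigma)]. \tag{26}$$

**6. The critical law.** For $r\le1+\theta$ there are now two possibilities. Either $\Gamma=0$ and $\mu_I$ is the only minimizer, or $\Gamma>0$ and every minimizer obeys (25) and (26). By (17), the first holds for small $r$. By (14), the second holds at $r=1+\theta$ when $N$ is large.

By (5), $E$ is concave in $t^{-2}$. It is therefore locally Lipschitz, with $tE'=T$ almost everywhere. Where $\Gamma>0$, (25) and (26) give
$$t\,\frac{d\sqrt\Gamma}{dt}=\sqrt{\tfrac27}\,[1+O(\sqrt\sigma)].$$
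Once positive, $\Gamma$ is thus increasing. There is a single threshold $t_c$, and above it
$$\sqrt\Gamma=\sqrt{\tfrac27}\,\ln(t/t_c)\,[1+O(\sqrt\sigma)].$$
Here $t_c/t=1-x$, so $v^2\asymp x$ and $\sqrt\sigma\lesssim\delta$. Restoring the energy unit $U/2$ gives the first formula in (9). By (6), $\langle q^2\rangle-\langle q^2\rangle_I=T_I-T-\Gamma$, which gives the second.

Let $r_c$ be the value of $r$ at $t_c$. Equation (14) implies $\limsup r_c\le1$. At $r=1$, (13) and (23) force $\Gamma\to0$, so $r_c\to1$. This is $U_c/Nt\to16/3\pi$.

Beyond $r=1+\theta$ we use that $E/t$ is nondecreasing in $U/t$. With (14), this gives $-E\gtrsim Nt$. On the other hand, $-E_I\le Nt^2\ll Nt$ throughout the range of (i). Hence $E<E_I$ there as well.

A bath supported above $\epsilon_0$ has $(\mu,\mu)\le|\mu|^2/4\epsilon_0$. For $r>1+\theta$ combine this with $-T\ge-E\gtrsim Nt$. For $r_c<r\le1+\theta$ apply it to $\mu_L$ and use $B\asymp v^2$. In both cases $\epsilon_0\lesssim t$. This completes (ii) and (iii).

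**7. The resonance.** Let $\delta\to0$, so that $r\to1$. By (23) and (24), $\langle H_L\rangle=B+o(v^2)$, and $2A_<^\dagger A_<$ is concentrated at $2B$. Apply the measurement to $A_<$, with $\Lambda=\sigma v^2$. The conditional states have, on average, $|\langle A_<\rangle|=\sqrt B+o(v)$.

Use (8) for the bath $\mu_L$, with $z=4B=Z[1+O(\delta)]$. Its left side averages to $B-4B+B+o(v^2)=-z/2+o(z)$. Therefore
$$\int_0^\infty\big[d_{\mu_L}(zty)/t-d_0(y)\big]^2dy\to0.$$
Since $d_{\mu_L}(\omega)/\omega$ is monotone, the convergence is locally uniform. The Hubbard bands contribute only $d_{\mu_H}\le4t^2\omega$. This proves (iv).

## Conclusion

For every sufficiently large even $N$, the scenario proposed in [2] holds for the exact mean-field equations. The ground state lies strictly below the insulator on a coexistence interval whose endpoints have a ratio of order $\sqrt N$. It merges with the insulator continuously, while the gap is still open. The energy difference is quadratic, as expected from [3,4], so a cubic law is excluded for these models. The resonance collapses linearly, as in the picture of Brinkman and Rice [14].

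Several questions remain open. We have not computed $N_0$, and the argument does not cover $N=2$. Statement (iv) resolves the metal on its own scale $Zt$, but does not prove gaplessness or Fermi-liquid behavior far below that scale at fixed $N$. We have also not classified the solutions of higher energy, nor determined how the insulator ends at $U_{c1}$.
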